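# A short proof that stable parabolic subalgebras of $\mathfrak{so}(n)$ are quasi-reductive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ammari proved that a parabolic subalgebra of $\mathfrak{so}(n)$ is stable if and only if it is quasi-reductive. We give a short, self-contained proof, based on a trace identity for skew operators on a rational quadratic space. It uses no classification and no index formula, and it computes no stabiliser.

## 1. Introduction

Let $K$ be an algebraically closed field of characteristic $0$, and let $\mathfrak q$ be the Lie algebra of a connected linear algebraic group $Q$ over $K$. The stabiliser of $f\in\mathfrak q^*$ is
$$\mathfrak q(f)=\{x\in\mathfrak q: f([x,\mathfrak q])=0\}.$$
The algebra $\mathfrak q$ is **stable** if the stabilisers of all points of some nonempty Zariski open subset of $\mathfrak q^*$ are $Q$-conjugate. It is **quasi-reductive** if, for some $f$, the image of $\mathfrak q(f)$ in $\mathfrak{gl}(\mathfrak q)$ is reductive and its centre consists of semisimple elements. Equivalently, $\mathfrak q$ is a semisimple $\mathfrak q(f)$-module.

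**Theorem 1** (Ammari [1]). *A parabolic subalgebra of $\mathfrak{so}(n,K)$, $n\ge3$, is stable if and only if it is quasi-reductive.*

### Previous work

It is well known that quasi-reductive algebras are stable [3]. Panyushev [4] proved that biparabolic subalgebras in types A and C are quasi-reductive, and conjectured that every stable biparabolic subalgebra is. Tauvel and Yu [5] had found a parabolic subalgebra of $\mathfrak{so}(8)$ that is not stable.

Ammari's proof of Theorem 1 uses the classification and index formulas of Duflo, Khalgui and Torasso [3]. It reduces to rank zero by means of Cartan–Duflo subalgebras, and then computes the generic stabilisers case by case. His later proof of the full conjecture [2] quotes Theorem 1. I know of no other proof.

### What is new

The new ingredient is Proposition 3. Under a positivity hypothesis, it says that a rational linear form on a parabolic subalgebra vanishes on the rational nilpotent elements of its own stabiliser. This piece of linear algebra replaces the classification, the index formulas, the reduction to rank zero and the stabiliser computations. It also yields the second theorem of [1], on stabilisers of an alternating form and a flag (Section 5).

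The general arguments of Section 2 are essentially known, and we prove them for completeness. Step (a) of Lemma 2 adapts an argument that Yakimova used for algebras of index one [6, proof of Theorem 2.2]. Step (b) is one direction of the criterion of Tauvel and Yu [5]. The alternating form $\omega_y$ of Section 4 also appears in [1] and [3].

On a vector space over $\mathbb Q$, "open" always refers to the Euclidean topology.

## 2. Two general facts

**Quasi-reductive implies stable.** Suppose that $\mathfrak s=\mathfrak q(f)$ acts semisimply on $\mathfrak q$. Then $\mathfrak s$ is reductive, and $\mathfrak q=\mathfrak s\oplus\mathfrak m$ with $[\mathfrak s,\mathfrak m]\subset\mathfrak m$. Every $g\in S=f+\operatorname{Ann}\mathfrak m$ vanishes on $[\mathfrak s,\mathfrak m]$, and the form $g([\cdot,\cdot])$ is nondegenerate on $\mathfrak m$ when $g=f$. So for $g$ in a dense Zariski open subset $S_0\subset S$, the stabiliser $\mathfrak q(g)=\mathfrak s(g|_{\mathfrak s})$ is a Cartan subalgebra of $\mathfrak s$. These subalgebras are all conjugate. Since $\mathfrak q\cdot f=\operatorname{Ann}\mathfrak s$, the action map $Q\times S\to\mathfrak q^*$ has surjective differential at $(1,f)$. Hence $Q\cdot S_0$ contains a nonempty Zariski open set, and $\mathfrak q$ is stable. $\square$

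For the other implication we use the following criterion.

**Lemma 2.** *Let $\mathfrak q\subset\mathfrak{gl}_n(K)$ be an algebraic Lie algebra spanned by $\mathfrak q_{\mathbb Q}=\mathfrak q\cap\mathfrak{gl}_n(\mathbb Q)$. Suppose that some nonempty open set $\Omega\subset\mathfrak q_{\mathbb Q}^*$ satisfies*
$$f(x)=0\quad\text{for all } f\in\Omega\text{ and all nilpotent matrices }x\in\mathfrak q_{\mathbb Q}(f).\tag{N}$$
*If $\mathfrak q$ is stable, then it is quasi-reductive.*

*Proof.* (a) *If $f\in\Omega$ and $x\in\mathfrak q_{\mathbb Q}(f)$ is nilpotent, then $x\in[\mathfrak q,x]$.*

Let $g\in\mathfrak q_{\mathbb Q}^*$ vanish on $[\mathfrak q_{\mathbb Q},x]$. For small rational $\varepsilon$, the form $f+\varepsilon g$ lies in $\Omega$ and is stabilised by $x$. By (N) it vanishes on $x$, so $g(x)=0$. This holds for every such $g$, which proves (a).

(b) *Let $U\subset\mathfrak q^*$ be a nonempty Zariski open set on which the stabilisers are conjugate. Each of these stabilisers $\mathfrak s$ satisfies $\mathfrak s\cap[\mathfrak q,\mathfrak s]=0$.*

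Put $L=\operatorname{Ann}[\mathfrak q,\mathfrak s]=\{g:\mathfrak s\subset\mathfrak q(g)\}$. The image of the action map $Q\times L\to\mathfrak q^*$ contains $U$. By generic smoothness and equivariance, its differential is surjective at some point $(1,g)$ with $g\in L\cap U$. Thus $\mathfrak q\cdot g+L=\mathfrak q^*$. Also $\mathfrak q(g)=\mathfrak s$, by dimension. Taking annihilators gives (b).

(c) The set $\Omega$ is Zariski dense in $\mathfrak q^*$, because in coordinates it contains a product of infinite sets. Choose $f\in\Omega\cap U$. Then $\mathfrak s=\mathfrak q(f)$ has a basis of rational matrices, and it is abelian by (b).

The nilpotent Jordan component of a basis element is rational. It lies in $\mathfrak s$, since $\mathfrak s$ is the Lie algebra of an algebraic group. By (a) and (b) it is zero. So $\mathfrak s$ is spanned by commuting semisimple matrices, and $\mathfrak q$ is quasi-reductive. $\square$

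## 3. The trace identity

In this section the ground field is $\mathbb Q$. Let $E$ be a finite-dimensional space with a nondegenerate symmetric bilinear form $B$. A subspace or subquotient of $E$ is called *positive* if $B$ induces a positive definite form on it. The zero space counts as positive.

A nilpotent skew operator $x$ on a positive space is zero. Indeed, $B(xv,xv)=-B(x^2v,v)$ gives $\ker x^2=\ker x$.

Identify $\Lambda^2E$ with $\mathfrak{so}(E)$ by $(u\wedge w)(v)=B(w,v)u-B(u,v)w$. Then
$$\operatorname{tr}\bigl(z\,(u\wedge w)\bigr)=2B(zu,w)\qquad\text{for } z\in\mathfrak{so}(E).\tag{1}$$

Let $\mathfrak p\subset\mathfrak{so}(E)$ be the stabiliser of a flag of totally isotropic subspaces
$$0=V_0\subset V_1\subset\dots\subset V_t=V.$$
Every linear form on $\mathfrak p$ can be written $f_y(x)=\operatorname{tr}(xy)$ with $y\in\mathfrak{so}(E)$.

If $u\in V_k$ and $w\in V_{k-1}^\perp$, then $u\wedge w\in\mathfrak p$. If $x\in\mathfrak p(f_y)$, then $[x,y]$ is orthogonal to $\mathfrak p$ for the trace form, so $B([x,y]u,w)=0$ by (1). Therefore
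$$[x,y]\,V_k\subset V_{k-1}\qquad\text{for } x\in\mathfrak p(f_y),\ 1\le k\le t.\tag{2}$$

**Proposition 3.** *Suppose that $V^\perp/V$ is positive. Let $y\in\mathfrak{so}(E)$, and suppose that for each $1\le k\le t$ there is a positive subspace $P_k\subset E$ with*
$$yV_k\subset V_{k-1}+P_k .$$
*Then $\operatorname{tr}(xy)=0$ for every nilpotent $x\in\mathfrak p(f_y)$.*

*Proof.* Put
$$M_k=(V_{k-1}+yV_k)\cap V_{k-1}^\perp\quad(1\le k\le t),\qquad M_{t+1}=V^\perp,$$
and let
$$M=M_1+\dots+M_{t+1},\qquad A=M^\perp\subset V.$$
We show that $xy$ acts nilpotently on $A$, and that its trace on $E$ is twice its trace on $A$.

*Step 1: $xM_k\subset V_{k-1}$ for $1\le k\le t+1$, and $xM\subset A$.*

By (2), $x$ preserves each $M_k$. Each quotient $M_k/V_{k-1}$ is positive. For $k=t+1$ this is a hypothesis, and for $k\le t$ it follows from
$$M_k\subset V_{k-1}+(P_k\cap V_{k-1}^\perp).$$
The nilpotent skew operator $x$ therefore acts as zero on $M_k/V_{k-1}$, that is, $xM_k\subset V_{k-1}$.

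For $k\le l$ we have $M_l\subset V_{k-1}^\perp$, and hence $B(xM_k,M_l)=0$. Since $x$ is skew, this gives $B(xM,M)=0$, or $xM\subset A$.

*Step 2: $y(A\cap V_k)\subset M_1+\dots+M_k$ for $0\le k\le t$.*

We use induction on $k$; the case $k=0$ is trivial. Let $a\in A\cap V_k$. Since
$$a\in M_k^\perp=(V_{k-1}+yV_k)^\perp+V_{k-1},$$
we can write $a=w+v$ with $v\in V_{k-1}$, $w\in V_k$ and $w\perp yV_k$. As $y$ is skew, $yw\perp V_k$, and so $yw\in M_k$.

The vector $w$ is orthogonal to every $M_l$, because $M_l\subset V+yV_k$ for $l\le k$ and $M_l\subset V_k^\perp$ for $l>k$. Thus $w\in A$. Hence $v\in A\cap V_{k-1}$, and the induction hypothesis applies to $v$.

*Step 3: the trace.*

Steps 1 and 2 give $xy(A\cap V_k)\subset A\cap V_{k-1}$. So $xy$ preserves $A$ and is nilpotent on it.

The alternating form $B(x\,\cdot,\cdot)$ vanishes on $M=A^\perp\cong(E/A)^*$. This says that $x$ has zero image in $\Lambda^2(E/A)$. Thus $x=\sum_i a_i\wedge c_i$, where $(a_i)$ is a basis of $A$ and $c_i\in E$. By Step 2 we have $yA\subset A^\perp$, so
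$$xy\,a_j=\sum_iB(c_i,ya_j)\,a_i .$$
Now (1) gives
$$\operatorname{tr}(xy)=2\sum_iB(ya_i,c_i)=2\operatorname{tr}(xy|_A)=0.\qquad\square$$

## 4. Proof of Theorem 1

A parabolic subalgebra of $\mathfrak{so}(n,K)$ is the stabiliser of a flag of totally isotropic subspaces, say of dimensions $0=d_0<\dots<d_t=r$.

If $n=2r$ and $d_{t-1}=r-1$, we delete the last subspace. This does not change the stabiliser, because $\mathfrak{so}(V_{t-1}^\perp/V_{t-1})=\mathfrak{so}(2)$ preserves both isotropic lines. So we may assume that $d_{t-1}\le r-2$ when $n=2r$.

Give $E=\mathbb Q^n$ an orthogonal basis $e_1,\dots,e_{n-r},e'_1,\dots,e'_r$ with $B(e_i,e_i)=1$ and $B(e'_i,e'_i)=-1$. Put
$$v_i=e_i+e_i'\quad(1\le i\le r),\qquad V_k=\langle v_1,\dots,v_{d_k}\rangle,\qquad V=V_t.$$
Then $V^\perp/V$ is positive. Let $\mathfrak p\subset\mathfrak{so}(E)$ be the stabiliser of this flag. By Witt's theorem, $\mathfrak p\otimes K$ is isomorphic to the given parabolic subalgebra.

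By Section 2, it suffices to find a nonempty open set $O\subset\mathfrak{so}(E)$ such that $\operatorname{tr}(xy)=0$ for all $y\in O$ and all nilpotent $x\in\mathfrak p(f_y)$. The image $\Omega$ of $O$ under the linear surjection $y\mapsto f_y$ is then open and satisfies (N).

Write $\sigma_y(v)=B(yv,yv)$. If $\sigma_y$ is positive definite on a subspace $W$, then $yW$ is positive. Put
$$y_0=\sum_{1\le i\le (n-r)/2}e_{2i-1}\wedge e_{2i}.$$

**Case 1: $n>2r$, or $r$ is even.** Let $O$ be the open set of those $y$ for which $\sigma_y$ is positive definite on $V$. It contains $y_0$, because $y_0v_1,\dots,y_0v_r$ are orthonormal. For $y\in O$, Proposition 3 applies with every $P_k$ equal to $yV$.

**Case 2: $n=2r$ and $r$ is odd.** Here we first add one subspace to the flag. Put
$$H=\langle v_1,\dots,v_{r-1}\rangle,\qquad y_1=y_0+v_{r-1}\wedge e_r .$$
Then $y_1=y_0$ on $H$, and $y_1v_r=v_{r-1}$.

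The alternating form $\omega_y(u,v)=B(yu,v)$ is nondegenerate on $H$ for $y=y_1$, and hence for all $y$ near $y_1$. As $r$ is odd, its radical on $V$ is then a line. This line is spanned by a unique vector $a\in v_r+H$, which depends continuously on $y$ and equals $v_r$ at $y_1$. Since $V^\perp=V$,
$$\{v\in V: yv\in V\}=\mathbb Qa.\tag{3}$$

Put $V'=V_{t-1}+\mathbb Q\,ya\subset V$. At $y=y_1$ we have $V'=V_{t-1}\oplus\mathbb Qv_{r-1}\subset H$, and $\sigma_{y_1}$ is positive definite on $H$. So $y_1$ has an open neighbourhood $O$ on which $\sigma_y$ is positive definite on both $H$ and $V'$.

For $y\in O$, the flag
$$V_0\subset\dots\subset V_{t-1}\subset V'\subset V\tag{4}$$
satisfies the hypotheses of Proposition 3. At the last step use the positive space $yH$, since $yV\subset V'+yH$. At the other steps use $yV'$.

Now let $x\in\mathfrak p(f_y)$ be nilpotent. By (2),
$$x(ya)\equiv y(xa)\pmod{V_{t-1}}.$$
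The left side lies in $V$, so $xa\in\mathbb Qa$ by (3). The same congruence then gives $x(ya)\in V'$. Thus $x$ belongs to the stabiliser $\mathfrak p'\subset\mathfrak p$ of the flag (4), and it stabilises $f_y|_{\mathfrak p'}$. Proposition 3 gives $\operatorname{tr}(xy)=0$.

This completes the proof of Theorem 1. $\square$

## 5. An alternating form and a flag

The other theorem of [1] concerns an alternating form $\xi$ of maximal rank on a space $V$, and a flag $0=V_0\subset\dots\subset V_t=V$ in generic position. We take generic position to mean that
$$\xi=\sum_{1\le i\le r/2}v_{2i-1}^*\wedge v_{2i}^*$$
for some basis $v_1,\dots,v_r$ adapted to the flag. This is equivalent to the definition in [1], by a normal form from [3] recalled in [1, §3.1].

**Theorem 4** (Ammari [1]). *The subalgebra $\mathfrak r\subset\mathfrak{gl}(V)$ that stabilises $\xi$ and the flag is stable if and only if it is quasi-reductive.*

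*Proof.* If $r$ is odd and $\dim V_{t-1}=r-1$, then $\mathfrak r$ is the product of $K$ and the corresponding algebra for $V_{t-1}$. The factor $K$ affects neither property, so we may exclude this case. We verify (N) for $\mathfrak r$, working over $\mathbb Q$.

Take the model of Section 4 with $n=2r$, keeping the whole flag. Case 1 (for even $r$) or Case 2 (for odd $r$) gives an open set $\Omega\subset\mathfrak p^*$ satisfying (N). It contains $f_*=f_{y_0}$ or $f_*=f_{y_1}$, respectively.

Write $\mathfrak p=\mathfrak p_0\oplus\mathfrak u$, where $\mathfrak p_0$ is the stabiliser of the flag in $\mathfrak{gl}(V)$ and $\mathfrak u=\Lambda^2V$ is an abelian ideal. By (1), $f_*(u\wedge v)=-2\xi(u,v)$ for $u,v\in V$.

Consider the forms $f\in\Omega$ that agree with $f_*$ on $\mathfrak u$. Their restrictions to $\mathfrak r$ form a nonempty open subset of $\mathfrak r^*$. Fix such an $f$, and let $X\in\mathfrak r(f|_{\mathfrak r})$ be nilpotent.

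The linear forms $f([N,\cdot\,])$ on $\mathfrak p_0$, for $N\in\mathfrak u$, have common kernel $\mathfrak r$. They therefore make up the annihilator of $\mathfrak r$ in $\mathfrak p_0^*$, which contains $f([X,\cdot\,])$. So some $N\in\mathfrak u$ satisfies $f([X+N,\mathfrak p_0])=0$. Also $f([X+N,\mathfrak u])=0$, since $X\in\mathfrak r$ and $\mathfrak u$ is abelian.

Thus $X+N\in\mathfrak p(f)$. This matrix is block triangular with nilpotent diagonal blocks, so $f(X+N)=0$ by (N). Bracketing with $\mathrm{id}_V\in\mathfrak p_0$ gives
$$0=f([\mathrm{id}_V,X+N])=2f(N).$$
Hence $f(X)=0$, and Section 2 finishes the proof. $\square$
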